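\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cC}{\mathcal C}\newcommand{\cV}{\mathcal V}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}\newcommand{\fT}{\mathfrak T}\newcommand{\fB}{\mathfrak B}
\newcommand{\fo}{\mathfrak o}\newcommand{\fl}{\mathfrak l}\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bP}{\mathbb P}
\newcommand{\bB}{\mathbb B}\newcommand{\Gm}{\mathbb G_m}\newcommand{\hE}{\widehat E}
\newcommand{\sst}{\mathrm{sst}}\newcommand{\ab}{\mathrm{ab}}\newcommand{\reg}{\mathrm{reg}}
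\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Semistable bundles in genus one]{Moduli of semistable bundles in genus one: arbitrary base, twisted groups and orbicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth curve of genus one, or a tame orbicurve of genus one, over an arbitrary scheme, and let $\cG$ be any reductive group scheme on $X$. We prove that, \'etale locally on the base, each component of the moduli space of semistable $\cG$-bundles is the quotient of an abelian scheme by a finite group. This extends a theorem of Fr\u a\c til\u a on constant groups and elliptic curves over an algebraically closed field. For simply connected, almost simple $\cG$ we prove, in every characteristic, that the finite group is an irreducible crystallographic complex reflection group. By a theorem of Rains the moduli space is then a weighted projective space.
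\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Atiyah's classification \cite{At} implies that the moduli spaces of semistable vector bundles on an elliptic curve $E$ are symmetric powers of $E$. For a complex reductive group $G$, Laszlo \cite{La} identified the moduli space of semistable $G$-bundles of degree zero with $\cM_T^0/W_G$, where $T$ is a maximal torus and $W_G$ the Weyl group. The other components were studied by Schweigert \cite{Sch} and Friedman--Morgan \cite{FM}. Fr\u a\c til\u a \cite{Fr1,Fr2} attached to each $d\in\pi_1(G)$ a Levi subgroup $L$ and a degree $d'\in\pi_1(L)$, and proved over any algebraically closed field that
\begin{equation}\label{E:Fr}
\cM_G^d\simeq \cM_L^{d'}/W_{L,G},\qquad \det:\cM_L^{d'}\xrightarrow{\ \sim\ }\cM_{L/[L,L]}^{\det(d')},
\end{equation}
where $W_{L,G}=N_G(L)/L$.

For $G$ simple and simply connected the quotient is a weighted projective space, by Looijenga \cite{Lo} and Bernstein--Schwarzman \cite{BSch}. Friedman and Morgan \cite{FM} extended this to inner twists over $\mathbb C$. Davis \cite{Da} treated split, simply connected groups over a regular base. More recently Rains \cite{Ra} proved that quotients of abelian varieties by irreducible crystallographic complex reflection groups are weighted projective spaces in all characteristics.

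Three hypotheses are built into \eqref{E:Fr}: the base is a field, the group is constant along the curve, and the curve has no orbifold points. We remove all three. Roughly, the result is the following.

\begin{thm*}
For every reductive group scheme on a tame orbicurve of genus one, over any base, the components of the moduli space of semistable bundles have the form $A/W$. Here $A$ is an abelian scheme and $W$ is a finite group.
\end{thm*}

The orbicurves in question are the elliptic curves and the projective lines with stacky points of orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Bundles on the latter are parahoric bundles on $\bP^1$, see \cite{BS}. Vector bundles on them were classified by Lenzing and Meltzer \cite{LM}. The group $W$ need no longer be a Weyl group: in type $E_8$ one meets the Shephard--Todd groups $G_{31}$ and $G_{32}$.

\subsection{}
The proof of \eqref{E:Fr} starts from a Jordan--H\"older reduction of the general bundle. On an orbicurve the general bundle is often stable although its moduli space is far from abelian, so the Levi subgroup has to be found in another way. We use the canonical decomposition of the adjoint bundle on an elliptic cover. It defines a subtorus, in general non-split, of the group scheme of automorphisms. For the generic bundle, the rank of this torus is the dimension of the moduli space, and its centralizer replaces $L$. No classification of stable bundles or of root systems is needed.

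A second difficulty is that normality arguments are not available over a non-reduced base, and that neither side of \eqref{E:Fr} is known a priori to commute with base change. We work over a base that is smooth over $\bZ$ and use the direct summand theorem \cite{An}. It provides a retraction that survives every base change.

Several ideas are borrowed. Twisting by central bundles and the notion of a regular bundle come from \cite{Fr2}. The canonical decomposition is the semisimple part of the Jordan--Chevalley decomposition of \cite{FGL}. Our tori are modelled on the $\Phi_d$-tori of Brou\'e--Malle \cite{BM}, and the pair $(A,W)$ is an elliptic analogue of Vinberg's Cartan subspace and little Weyl group \cite{Vi}. Deducing generation by reflections from simple connectivity is an idea found in \cite{Pa,BSch}. For Lie algebras, the adjoint quotient over an arbitrary base was studied by Chaput--Romagny \cite{CR}.

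\subsection{}
We now give the precise statements. A \emph{tame orbicurve of genus one} over a scheme $S$ is a stack $X\to S$ which, \'etale locally on $S$, has the form $[E/\Gamma]$. Here $E$ is a smooth proper curve with geometrically connected fibres of genus one. The finite group $\Gamma$ acts faithfully on each fibre, and the stabilizers of geometric points have order prime to the residue characteristic. The order of $\Gamma$ itself need not be invertible.

Put $\hE=\Pic^0_{E/S}$. The group $\Gamma$ acts on $\hE$ through a cyclic group of order $m\in\{1,2,3,4,6\}$, and the image of $\bZ[\Gamma]$ in $\End(\hE)$ is the principal ideal domain $\fo=\bZ[\zeta_m]$. A \emph{$\Phi$-torus of rank $r$} is a torus on $X$ that is split on $E$ and whose cocharacter lattice is the $\Gamma$-module $\fo^r$. If $X$ is a curve, then $m=1$ and $\Phi$-tori are the split tori.

Reductive group schemes have connected fibres. For a $\cG$-bundle $F$ we write $\cG_F$ for its group scheme of automorphisms over $X$, and we put $\cG^\ab=\cG/[\cG,\cG]$. We call $F$ \emph{semistable} if its pullback to the geometric fibres of $E$ is. Moduli spaces are adequate moduli spaces \cite{Al}, and $\cM(\fX)$ denotes the moduli space of a stack $\fX$. In the classical cases these are the usual GIT quotients.

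\begin{thm}\label{T:main}
Let $S$ be a scheme, $X\to S$ a tame orbicurve of genus one and $\cG$ a reductive group scheme on $X$. Fix a geometric point of $\Bun_\cG^\sst(X)$. After passing to an \'etale neighbourhood in $S$, this point lies in an open and closed substack $\fX$ with geometrically connected fibres. Moreover there are $F_0\in\fX(S)$ and a $\Phi$-torus $\cZ\subset\cG_{F_0}$, of rank $r$ and with centralizer $\cL$, such that the following hold.
\begin{enumerate}
\item The trivial bundle lies in an open and closed substack $\fL\subset\Bun_\cL^\sst(X)$ with geometrically connected fibres. The space $A=\cM(\fL)$ is an abelian scheme isogenous to $\hE^r$, and its formation commutes with every base change.
\item The determinant is an \'etale isogeny from $A$ onto the identity component of $\cM(\Bun_{\cL^\ab})$. It is an isomorphism if $X$ is a curve and $\cG$ is an inner form of a split group.
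\item A finite group $W\subset\Aut(\cZ)=\GL_r(\fo)$ acts on $\fL$, and it acts faithfully on every fibre of $A$. Induction $\fL\to\fX$ is $W$-invariant. It identifies a fibrewise dense open substack of $[\fL/W]$ with one of $\fX$.
\item For every morphism $S'\to S$, induction gives an isomorphism
\[ (A\times_SS')/W\xrightarrow{\ \sim\ }\cM(\fX\times_SS'). \]
\end{enumerate}
\end{thm}

\begin{cor}\label{C:split}
For a split reductive group $G$, the isomorphisms \eqref{E:Fr} hold for every elliptic curve over every scheme.
\end{cor}

The terms in the next statement are recalled in \S\ref{S:refl}.

\begin{thm}\label{T:refl}
In Theorem~\ref{T:main}, let $S$ be the spectrum of an algebraically closed field of any characteristic. Suppose that the geometric fibres of $\cG$ are simply connected and almost simple, and that $r\ge1$. Then $W$ acts on $A$ as an irreducible crystallographic reflection group.
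\end{thm}

\begin{cor}\label{C:wps}
Over an algebraically closed field, let $\cG$ be a simply connected semisimple group scheme on a tame orbicurve of genus one. Then every component of the moduli space of semistable $\cG$-bundles is a product of weighted projective spaces. It is a single weighted projective space if the geometric fibres of $\cG$ are almost simple.
\end{cor}

\subsection{}
Tameness is necessary: Theorem~\ref{T:main} fails on every wild quotient $[E/\Gamma]$. The isogeny in part (2) can have degree greater than one. Both facts are shown in the Appendix.

Corollary~\ref{C:wps} depends on the preprint \cite{Ra}, whose proof is case by case. Theorems~\ref{T:main} and~\ref{T:refl} do not depend on it. We do not compute the weights, and we do not treat singular fibres. We also do not claim that $\cM(\fX)$ commutes with base change: part (4) says that it does so exactly when the finite quotient $A/W$ does.

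\section{Preliminaries}

\subsection{Notation and choice of the base}
The letter $k$ denotes an algebraically closed field. A subscript $E$ denotes pullback to $E$, and $\ad F=\operatorname{Lie}\cG_F$. By tameness, $H^2(X,-)$ vanishes on quasi-coherent sheaves when the base is affine.

We often use that the sections of an affine, finitely presented scheme over a flat projective curve form an affine, finitely presented scheme over the base. Applied to descent data, this shows that $\Bun_\cG(X)\to\Bun_\cG(E)$ is affine and of finite presentation. Hence $\Bun_\cG(X)$ is algebraic. It is smooth by the vanishing of $H^2$.

A presentation $X=[E/\Gamma]$ is \emph{adapted} to $\cG$ if $E$ has a section and $\cG_E$ is the twist of a split group $G$ by a $G^{\ad}$-bundle.

\begin{lemma}\label{L:base}
\'Etale locally on $S$, the pair $(X,\cG)$ is pulled back from a pair with an adapted presentation over a smooth $\bZ$-scheme $B$.
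\end{lemma}
\begin{proof}
On a geometric fibre of $E$, the local system of based root data of $\cG$ has finite monodromy. So it is trivial on a finite \'etale Galois cover of that fibre of $X$ which dominates $E$. By proper base change the cover and the trivialization extend over the strict henselization, and hence over an \'etale neighbourhood. This gives an adapted presentation.

Elliptic curves with a faithful tame action of $\Gamma$ on the underlying curve form an algebraic stack, locally of finite type over $\bZ$. It is smooth because $H^2(X,T_X)=0$. The group $\cG$ is the twist of the quasi-split form $\cG^*$ defined by $\Gamma\to\operatorname{Out}(G)$ by a $(\cG^*)^{\ad}$-bundle, and such bundles form a smooth stack over the previous one. Take for $B$ a smooth atlas.
\end{proof}

From now on presentations are adapted, and the base is either $\Spec k$ or a connected affine scheme $B$ that is smooth over $\bZ$.

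\subsection{Semistability}
We use three known results on an elliptic curve $E$ over $k$.

\begin{thm}\label{T:known}\leavevmode
\begin{enumerate}
\item \cite{At} A semistable vector bundle of degree zero is an iterated extension of line bundles of degree zero.
\item \cite{RR,Sun} If $P$ is a semistable $G$-bundle and the radical of $G$ acts on a representation $V$ by a character, then $V_P$ is semistable.
\item \cite{GLSS,He1} The connected components of $\cM(\Bun_G^\sst(E))$ are proper.
\end{enumerate}
\end{thm}

By (1), a semistable bundle $\cV$ of degree zero decomposes canonically as $\bigoplus_{\xi\in\hE(k)}\cV_\xi$, where $\cV_\xi$ is an iterated extension of copies of $\xi$. The decomposition is compatible with morphisms and tensor products. We call the $\xi$ that occur the \emph{eigenvalues} of $\cV$. If $\cO_E$ is not an eigenvalue, then $H^*(E,\cV)=0$. The direct sum map $\hE^n\to\cM^0_{\GL_n}$ is finite and surjective.

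By (2), a $\cG$-bundle $F$ on $X$ is semistable if and only if the vector bundle $(\ad F)_E$ is.

\subsection{Moduli spaces}
We recall the following from \cite{Al}. A moduli space $\chi:\fX\to M$ is surjective and universally closed, satisfies $\chi_*\cO=\cO$, and is universal for maps to schemes. Each geometric fibre has a unique closed point. If $\fX$ is of finite type over a noetherian scheme, so is $M$. A stack affine over $\fX$ has a moduli space affine over $M$. For any $M'\to M$, the stack $\fX\times_MM'$ has a moduli space, namely the relative spectrum over $M'$ of the direct image of $\cO$. This space maps to $M'$ by an integral universal homeomorphism, which is an isomorphism if $M'\to M$ is flat.

\begin{prop}\label{P:exist}
\'Etale locally on the base, $\Bun_\cG^\sst(X)$ has a moduli space, which is a disjoint union of quasi-projective schemes. Each geometric fibre of the moduli map admits an affine morphism to some $\bB\GL_N$.
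\end{prop}
\begin{proof}
Let $T\subset G$ be a split maximal torus and $G_1=(G\times T)/Z(G)$. The centre of $G_1$ is a torus, so by Tsen's theorem the $G^{\ad}$-bundle defining $\cG_E$ lifts to $G_1$ \'etale locally on the base. Take a faithful representation of $G_1$ with the adjoint one as a summand, and let $V_i$ be its weight spaces for the centre. The morphisms
\[ \Bun_\cG(X)\to\Bun_\cG(E)\to\Bun_{G_1}(E)\to\prod_i\Bun_{\GL(V_i)}(E) \]
are affine and of finite type, since $G_1/G$ and $(\prod\GL(V_i))/G_1$ are affine. By Theorem~\ref{T:known}(2), the semistable locus on the left is the preimage of the one on the right. Both assertions hold on the right by the GIT construction \cite{Lan}, and they pass to stacks that are affine and of finite type over it.
\end{proof}

\begin{lemma}\label{L:etale}
Let $f:\fY\to Y$ be a smooth morphism of finite type to a noetherian scheme. If $\cM(\fY)$ exists and is finite over $Y$, then it is \'etale over $Y$.
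\end{lemma}
\begin{proof}
By flat base change we may take $Y=\Spec R$, with $(R,\fm)$ complete local and $R/\fm=k$ algebraically closed. Passing to a component, we may assume that $\cM(\fY)$ is local. The closed fibre of $f$ is then reduced and its moduli space has one point, so its ring of functions is $k$. By smoothness $f$ has a section.

It suffices to show that a function $g$ vanishing along the section is zero. If $g\in\fm^i\cO_\fY$, flatness puts its class in $H^0(\fm^i\cO_\fY/\fm^{i+1}\cO_\fY)=\fm^i/\fm^{i+1}$. Restriction to the section shows that this class vanishes. So $g\in\bigcap_i\fm^i\cO_\fY$, and by Krull's theorem the support of $g$ misses the closed fibre. As $f$ is closed, $g=0$.
\end{proof}

\subsection{$\Phi$-tori}
Every torus $\cT$ on $X$ that is split on $E$ has a largest $\Phi$-subtorus. Its rank $\rk_\Phi\cT$ is the multiplicity of the simple $\bQ[\Gamma]$-module $\fo_\bQ$ in $X_*(\cT)_\bQ$. It is therefore additive in exact sequences and invariant under isogeny. Over $k$ we have
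\begin{equation}\label{E:dim}
\dim\bigl(\hE\otimes X_*(\cT)\bigr)^\Gamma=\rk_\Phi\cT .
\end{equation}
Indeed, the rational Tate module $V_\ell\hE$ is free of rank $2/\varphi(m)$ over $\fo\otimes\bQ_\ell$, and $\fo_\bQ$ is self-dual. So $(V_\ell\hE\otimes X_*(\cT))^\Gamma$ has dimension $2\rk_\Phi\cT$.

Let $\cZ_r$ be the $\Phi$-torus with lattice $\fo^r$. The surjection $\bZ[\Gamma]^r\to\fo^r$ gives a homomorphism $(\Res_{E/X}\Gm)^r\to\cZ_r$. Bundles for $\Res_{E/X}\Gm$ are line bundles on $E$, so the Poincar\'e bundle defines an additive morphism
\[ \tau:\hE^r\to\Bun_{\cZ_r}(X). \]
For a character $\alpha$ of $(\cZ_r)_E$, we write $\alpha(j)\in\hE$ for the line bundle induced by $\tau(j)_E$.

\begin{lemma}\label{L:tau}
Over $k$ the following hold.
\begin{enumerate}
\item For a matrix $w\in\End(\cZ_r)=\operatorname{Mat}_r(\fo)$ with complex conjugate $\bar w$, we have $w_*\tau(j)\simeq\tau(\bar wj)$.
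\item The homomorphism $\hE^r\to\hE\otimes\fo^r$, $j\mapsto\tau(j)_E$, is finite.
\item If $\alpha\ne0$, then $j\mapsto\alpha(j)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), additivity reduces us to $r=1$. The $\Res_{E/X}\Gm$-bundle given by $\xi$ pulls back to $\sum_\gamma\gamma\xi\otimes\gamma\in\hE\otimes\bZ[\Gamma]$. Right multiplication by $\delta\in\Gamma$ on $\bZ[\Gamma]$ thus replaces $\xi$ by $\delta^{-1}\xi$, which proves (1). The map in (2) is given by $\sum_\gamma\gamma\otimes\gamma\in\fo\otimes\fo$. This element is non-zero because $x\otimes y\mapsto x\bar y$ sends it to $|\Gamma|$.

The characters $\alpha$ for which $j\mapsto\alpha(j)$ is zero span a proper subspace of $X^*(\cZ_r)_\bQ$, by (2). By (1) this subspace is stable under $\operatorname{Mat}_r(\fo)$, which acts irreducibly. So it is zero.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

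\subsection{A finiteness lemma}
In this subsection and the next we work over $k$. We fix a connected component $\fX$ of $\Bun_\cG^\sst(X)$. It is smooth, hence irreducible. Put $n=\dim G$.

\begin{lemma}\label{L:finite}
The morphism
\[ e:\cM(\fX)\to\cM^0_{\GL_n}(E)\times\bigl(\Pic(E)\otimes X_*(G^\ab)\bigr),\qquad F\mapsto\bigl((\ad F)_E,\det F_E\bigr), \]
has finite fibres.
\end{lemma}
\begin{proof}
Suppose first that $X=E$. The homomorphism $\cG\to\cG^{\ad}\times G^\ab$ is a central isogeny whose kernel $K$ is a product of groups $\mu_a$. The induced map of stacks of bundles is a torsor under $\Bun_K(E)$ over an open and closed substack, compare \cite{BH}. Since $\Bun_{\mu_a}(E)=\hE[a]\times\bB\mu_a$, this map is finite-to-one and takes closed points to closed points. It therefore has finite fibres on moduli spaces. Next, $\Bun^\sst_{\cG^{\ad}}=\Bun^\sst_{G^{\ad}}$. On each component, the map from its moduli space to $\cM^0_{\GL_n}$ is affine, and it is proper by Theorem~\ref{T:known}(3). Hence it is finite.

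For general $X$, let $\fY\subset\Bun^\sst_\cG(E)$ be the fibre over a $\Gamma$-fixed point of the moduli space. It remains to show that the stack of $\Gamma$-equivariant objects of $\fY$ has finitely many closed points. The $\Gamma$-translates of an affine morphism $\fY\to\bB\GL_N$ give affine morphisms
\[ [\fY/\Gamma]\to\bB(\GL_N\wr\Gamma)\to\bB H,\qquad H=\GL_{N|\Gamma|}. \]
So $[\fY/\Gamma]=[Y/H]$, where $Y$ is affine and has a single closed orbit $Hy_0$. Equivariant objects are the sections of $[Y/H]\to\bB\Gamma$. Their stack is the fibre of $\Map(\bB\Gamma,[Y/H])\to\Map(\bB\Gamma,\bB\Gamma)$ over the identity. It is thus finite \'etale over
\[ \Map(\bB\Gamma,[Y/H])=\bigl[\{(y,\rho)\in Y\times\Hom(\Gamma,H):\rho(\Gamma)y=y\}/H\bigr]. \]

Suppose that $(y,\rho)$ has a closed orbit. If $Hy$ were not closed, Kempf's theorem \cite{Ke} would give a cocharacter $\lambda$ with $\lim_{t\to0}\lambda(t)y\notin Hy$, whose parabolic subgroup contains the stabilizer of $y$ in $H(k)$. Then $\lim_{t\to0}\lambda(t)(y,\rho)$ would exist and lie outside the orbit, which is impossible. So we may take $y=y_0$. The reduced stabilizer $H_0$ of $y_0$ is a possibly disconnected reductive group, and $\rho$ has a closed orbit in $\Hom(\Gamma,H_0)$. By Martin's theorem \cite{Ma}, a finite group has only finitely many closed conjugacy classes of homomorphisms to such a group, in any characteristic.
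\end{proof}

\subsection{The torus of the generic bundle}
Given $F$ and an embedding $\iota:\cZ_a\hookrightarrow\cG_F$, we can twist $F$ by $\tau(j)$. We denote the result by $j\cdot F$. It inherits an embedding of $\cZ_a$. If $(\ad F)_E=\bigoplus_\alpha\cV^\alpha$ is the weight decomposition for $\iota$, then
\begin{equation}\label{E:twist}
\ad(j\cdot F)_E=\bigoplus_\alpha\cV^\alpha\otimes\alpha(j).
\end{equation}

\begin{prop}\label{P:rank}
Let $r=\dim\cM(\fX)$.
\begin{enumerate}
\item For $F\in\fX(k)$ and $\iota:\cZ_a\hookrightarrow\cG_F$, the rule $j\mapsto j\cdot F$ defines a finite morphism $\hE^a\to\cM(\fX)$. In particular $a\le r$.
\item If $F$ is a geometric generic point of $\fX$, then $\cG_F$ contains exactly one $\Phi$-torus of rank $r$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The $\cV^\alpha$ are semistable of degree zero. By \eqref{E:twist} every $j\cdot F$ is semistable, and it lies in $\fX$ because $\hE^a$ is connected. The point $e(j\cdot F)$ determines $\alpha(j)$ up to finitely many choices whenever $\alpha$ is a weight on $\fg$ or the restriction of a character of $G$. These $\alpha$ span $X^*(\cZ_a)_\bQ$. By Lemma~\ref{L:tau}(2) the morphism has finite fibres, and it is proper.

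(2) Let $F$ be defined over the algebraically closed field $k'$, and let $P$ be the corresponding semistable $G^{\ad}$-bundle on $E_{k'}$. Let $\Lambda\subset\hE(k')$ be the subgroup generated by the eigenvalues of $\fg_P=(\ad F)_E$. It is $\Gamma$-stable, so it is an $\fo$-module. Let $a$ be its rank over $\fo$.

For every representation $V$ of $G^{\ad}$, the bundle $V_P$ is semistable of degree zero. Its eigenvalues lie in $\Lambda$, since the faithful representation $\fg$ is a tensor generator. The canonical decompositions thus form a $\Lambda$-grading of the tensor functor $V\mapsto V_P$. Such a grading is a homomorphism from the diagonalizable group with characters $\Lambda$ to $(\cG_F^{\ad})_E$. It is a closed embedding because its weights on $\fg_P$ generate $\Lambda$, and it is $\Gamma$-equivariant. So the torus with characters $\Lambda/\text{torsion}$ descends to a $\Phi$-torus $\cC\subset\cG_F^{\ad}$ of rank $a$. Let $\cZ_F$ be the largest $\Phi$-torus in the preimage of $\cC$ in $\cG_F$. Its rank is $a+\rk_\Phi\cG^\ab$.

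By Lemma~\ref{L:finite}, the point $e(F)$ has transcendence degree $r$ over $k$. All eigenvalues are algebraic over the field generated by $a$ of them, so the first component of $e(F)$ has transcendence degree at most $a$. The second component is $\Gamma$-invariant, so by \eqref{E:dim} it has transcendence degree at most $\rk_\Phi\cG^\ab$. Hence $\cZ_F$ has rank at least $r$. By (1) over $k'$, its rank is $r$.

Any $\Phi$-torus $\cZ\subset\cG_F$ is constant on $E$, so it preserves the canonical decomposition of $(\ad F)_E$. Its image in $\cG_F^{\ad}$ therefore commutes with $\cC$. The preimage in $\cG_F$ of a torus of $\cG_F^{\ad}$ is commutative, so $\cZ$ and $\cZ_F$ generate a $\Phi$-torus. By (1) its rank is at most $r$, and so $\cZ\subset\cZ_F$.
\end{proof}

\subsection{The twisted Levi subgroup}
By Lemma~\ref{L:base} it is enough to prove Theorem~\ref{T:main} for $S=B$, since its assertions are stable under base change. Fix a geometric point $b$ of $B$ and a component $\fX_b$ of the fibre of $\Bun^\sst_\cG$ at $b$. Put
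\[ r=\dim\cM(\fX_b),\qquad \cZ=\cZ_r,\qquad J=\hE^r. \]
We freely replace $B$ by connected affine \'etale neighbourhoods of $b$.

Let $\fP$ be the stack of pairs $(F,\iota)$, with $F$ semistable and $\iota:\cZ\hookrightarrow\cG_F$ a closed embedding. The group $\Aut(\cZ)$ acts on it by $w(F,\iota)=(F,\iota w^{-1})$. By the rigidity of tori (see \cite{Co}), $\iota_E$ is \'etale locally conjugate to an embedding of the split torus $Z=\cZ_E$ into a fixed maximal torus of $G$. The conjugacy class of this embedding is locally constant. We call it the \emph{type} of the pair.

\begin{lemma}\label{L:pairs}\leavevmode
\begin{enumerate}
\item The stack $\fP$ is smooth over $B$. The substack of pairs of a given type is affine and of finite type over $\Bun_\cG^\sst$.
\item Let $(F_0,\iota_0)\in\fP(B)$ and let $\cL\subset\cG_{F_0}$ be the centralizer of $\iota_0$. The presentation of $X$ is adapted to $\cL$. The pairs of the same type as $(F_0,\iota_0)$ form an open and closed substack of $\Bun_\cL^\sst$.
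\end{enumerate}
\end{lemma}
\begin{proof}
Fix a type $Z\subset G$ and let $L=C_G(Z)$. On $E$, an embedding of this type is a section of a bundle with affine fibre $G/L$. Equivalently, it is a reduction of the associated $G^{\ad}$-bundle to $L/Z(G)$. Equivariance under $\Gamma$ is a closed condition. This proves affineness, and shows that $\cL_E$ is an inner twist of $L$.

Pairs of this type are \'etale locally isomorphic on $X$, and their automorphism groups are forms of $L$. So the obstruction to deforming a pair lies in $H^2$ of a quasi-coherent sheaf on $X$, and vanishes. This proves (1).

For the same reason, the pairs in (2) are the $\cL$-bundles $Q$ whose induced bundle $F$ is semistable. Such a $Q$ is semistable, because $\ad Q$ is a direct summand of $\ad F$. Conversely, let $Q$ be semistable. By Theorem~\ref{T:known}(2), the weight spaces of $(\ad F)_E$ for the radical of $L$ are semistable. So $F$ is semistable exactly when their degrees vanish, which is an open and closed condition.
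\end{proof}

By Proposition~\ref{P:rank}(2), $\fP$ has a point over $\fX_b$. By smoothness we may choose $(F_0,\iota_0)\in\fP(B)$ with $(F_0)_b$ in $\fX_b$. Let
\[ \fX\subset\Bun_\cG^\sst,\qquad \fL\subset\fP,\qquad \fT\subset\Bun_{\cL^\ab} \]
be the unions of the connected components of the fibres that contain $F_0$, $(F_0,\iota_0)$ and the trivial bundle, respectively. They are open because the ambient stacks are smooth over $B$ (\cite[15.6.5]{EGA}, and \cite{Ro} for stacks). They are saturated for the moduli maps, whose fibres are connected. So they have quasi-projective moduli spaces $M$, $A$ and $A^\ab$, with geometrically irreducible fibres over $B$.

\begin{lemma}\label{L:proper}
After shrinking $B$, the morphism $J\to A$, $j\mapsto j\cdot(F_0,\iota_0)$, and the morphisms $A\to M$ and $A\to A^\ab$ are finite and surjective. The substacks $\fX$, $\fL$ and $\fT$ are closed.
\end{lemma}
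\begin{proof}
Fibre dimension is upper semicontinuous along the section $F_0$. So we may assume that $\dim M_t\le r$ for every geometric point $t$ of $B$. By Proposition~\ref{P:rank}, $r$ is then the largest rank of a $\Phi$-torus in $\cG_F$ for $F$ in $\fX_t$, and $\dim M_t=r$.

For $Q$ in $\fL_t$ with induced bundle $F$ we have $\cZ\subset\cL_Q\subset\cG_F$. So Proposition~\ref{P:rank}, applied to $\cL$, gives $\dim A_t=r$. The radical of $\cL$ contains $\cZ$ and is isogenous to $\cL^\ab$, so we also get $\dim A_t^\ab=\rk_\Phi\cL^\ab=r$.

By Proposition~\ref{P:rank}(1), the maps from $J$ to $M$, $A$ and $A^\ab$ are finite. They are surjective by dimension. Hence the three spaces are proper over $B$, and all the assertions follow.
\end{proof}

\subsection{The determinant map}
We prove parts (1) and (2) of the theorem. Every $\cL^\ab$-bundle has automorphism group $(L^\ab)^\Gamma$, which is diagonalizable and so flat over $B$. Thus $\fT\to A^\ab$ is a gerbe. It follows that $A^\ab$ is a smooth proper group scheme with connected fibres, that is, an abelian scheme.

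The map $\fL\to\fT$ is smooth, since $[\cL,\cL]$ is smooth and $H^2$ vanishes. By Lemmas~\ref{L:proper} and~\ref{L:etale}, $A\to A^\ab$ is finite \'etale. A pointed finite \'etale cover of an abelian scheme with geometrically connected fibres is an abelian scheme. So $A$ is one, and $J\to A\to A^\ab$ are isogenies.

The map $\fL\to A$ is now smooth. For a noetherian $B$-scheme $S'$, the finite universal homeomorphism $\cM(\fL_{S'})\to A_{S'}$ is \'etale by Lemma~\ref{L:etale}, hence an isomorphism. The case of arbitrary $S'$ follows by passing to filtered colimits.

Suppose that $X$ is a curve and $\cG$ is an inner form, so that we can take $\Gamma=1$. We must show that the geometric fibres of $\fL\to A^\ab$ are connected. Choose a central extension $\widetilde L\to L$ by a split torus, with $[\widetilde L,\widetilde L]$ simply connected, and twist it to $\widetilde\cL\to\cL$. Consider the neutral components of the stacks of all bundles, over a geometric point of $B$:
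\[ \Bun^0_{\widetilde\cL}\to\Bun^0_{\widetilde L^\ab}\to A^\ab. \]
Both maps are smooth. The non-empty fibres of the first are stacks of bundles for simply connected groups, so they are connected \cite[Theorem 2]{He2}. The fibres of the second are connected because $\widetilde L^\ab\to L^\ab$ has a torus as kernel and therefore splits. The composite factors through the surjection $\Bun^0_{\widetilde\cL}\to\Bun_\cL^0$. So the smooth map $\Bun^0_\cL\to A^\ab$ has irreducible fibres, and the same holds for its restriction to the open substack $\fL$.

\subsection{Regular pairs}
We prove part (3). By Lemma~\ref{L:proper}, $\fL$ is a connected component of $\fP$. Let $W\subset\Aut(\cZ)$ be its stabilizer. It preserves the type, so it lies in the finite group $N_G(Z)/C_G(Z)$. By Lemma~\ref{L:tau}(1) we have $w(j\cdot Q)\simeq(\bar wj)\cdot wQ$ for $Q$ in $\fL$. So the isogeny $J\to A$ intertwines $\bar w$ with the linear part of the action of $w$ on $A$. In particular $W$ acts faithfully on each fibre of $A$.

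Call a pair \emph{regular} if $H^*(E,\cV^\alpha)=0$ for all weights $\alpha\ne0$. Regular pairs form a $W$-stable open substack $\fL^\reg\subset\fL$. By \eqref{E:twist} and Lemma~\ref{L:tau}(3), a general twist of any pair is regular. So $\fL^\reg$ is dense in every fibre over $B$.

For a regular pair $Q=(F,\iota)$, the Hochschild--Serre spectral sequence gives $H^*(X,\ad F/\ad Q)=0$. Hence $\fL^\reg\to\fX$ is \'etale. The group $W$ acts freely on embeddings $\iota$, so
\begin{equation}\label{E:open}
[\fL^\reg/W]\to\fX
\end{equation}
is representable, separated and \'etale.

Let $F$ be a geometric generic point of $\fX$. By Proposition~\ref{P:rank}(2), two pairs over $F$ differ by an element of $\Aut(\cZ)$. If both are in $\fL$, this element lies in $W$. So \eqref{E:open} has generic degree one, and it is an open immersion. Its image $\fX^\reg$ meets every fibre over $B$, and is therefore dense in it.

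\begin{rem}\label{R:unique}
Over $k$, this argument shows that every component of $\fP$ over $\fX$ dominates $\fX$, and that $\Aut(\cZ)$ permutes these components transitively. So $(\fL,A,W)$ is independent of the choices, up to isomorphism.
\end{rem}

\subsection{Proof of Theorem~\ref{T:main}(4)}
We may assume that $S'$ is affine, and we denote base change to $S'$ by a prime. Replace $M$ by an affine open subset, and $\fX$, $\fL$, $A$ by its preimages. We have to show that
\begin{equation}\label{E:res}
\cO(\fX')\to\cO(\fL')^W=\cO(A')^W
\end{equation}
is bijective. A fibrewise dense open subset of a smooth $B$-scheme remains schematically dense after any base change \cite[11.10.10]{EGA}. So \eqref{E:res} is injective, by \eqref{E:open}.

Let $f\in\cO(A')^W$. By \eqref{E:open} it defines a function $f_0$ on $(\fX^\reg)'$, which we must extend. Let $Y\to\fX$ be a smooth morphism with $Y$ affine, and let $Y^\reg$ be the preimage of $\fX^\reg$. Let $\widetilde Y$ be the normalization of $Y$ in the $W$-torsor $Y\times_\fX\fL^\reg\to Y^\reg$. It is finite and surjective over $Y$. Since $A$ is finite over $M$, the map from the torsor to $A$ extends to $\widetilde Y\to A$.

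The scheme $Y$ is smooth over $\bZ$, hence regular. The direct summand theorem \cite{An} says that a regular noetherian ring is a direct summand of every module-finite extension ring. So there is an $\cO(Y)$-linear retraction $\cO(\widetilde Y)\to\cO(Y)$. Its base change is a retraction
\[ \varrho:\cO(\widetilde Y')\to\cO(Y'). \]
Let $\tilde f$ be the pullback of $f$ to $\widetilde Y'$. Over $(Y^\reg)'$ it is the pullback of $f_0$, so $\varrho(\tilde f)$ extends $f_0$ to $Y'$.

By schematic density such extensions are unique, so they descend to a function on $\fX'$. The image of this function in $\cO(\fL')$ agrees with $f$ on $(\fL^\reg)'$, hence everywhere. This completes the proof of Theorem~\ref{T:main}.\qed

\begin{proof}[Proof of Corollary~\ref{C:split}]
The assertion is \'etale local on the base. Take $\Gamma=1$, and take for $B$ a smooth chart of the stack of elliptic curves. Then $\fX=\Bun_G^{d,\sst}$ and $\fL=\Bun_L^{d',\sst}$ for some Levi subgroup $L$ and some $d'$. Consider a geometric point of $B$ of characteristic zero. There the Levi subgroup in \eqref{E:Fr} has a radical of dimension $r$, so it also gives a component of $\fP$ over $\fX$. By Remark~\ref{R:unique} the two pairs $(L,d')$ are conjugate. The group $W_{L,G}=N_G(Z)/C_G(Z)$ fixes $d'$, so $W=W_{L,G}$. Now apply parts (1), (2) and (4) of Theorem~\ref{T:main}.
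\end{proof}

\section{Proof of Theorem~\ref{T:refl}}

We work over $k$ under the hypotheses of Theorem~\ref{T:refl}. Replacing $\cG$ by $\cG_{F_0}$, we assume that $F_0$ is trivial. Write $\chi:\fX\to M=A/W$ for the moduli map. An open subset is \emph{big} if its complement has codimension at least two. We first show that big open subsets of $M$ have no non-trivial finite torsors, and then read off the properties of $W$.

\subsection{Preliminaries}
Let $C=E/\Gamma$ be the coarse curve and $\cH=(\Res_{E/C}\cG_E)^\Gamma$. By tameness $\cH$ is smooth and affine. It agrees with $\cG$ away from the stacky points. At a stacky point, tame descent \cite{Pr} shows that its integral points form the stabilizer of a point of the building. As the generic fibre is simply connected, $\cH$ is a parahoric group scheme; compare the examples in \cite{He2}. Its generic fibre splits over the tamely ramified extension $k(E)$.

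Pullback identifies $\fB=\Bun_\cH(C)$ with the stack of $\cG$-bundles on $X$ that are trivial \'etale locally on $C$, compare \cite{BS}. This is an open and closed condition. Indeed, by tameness it can be tested on the residual gerbes, and bundles on these gerbes are rigid.

For $x\in C(k)$, let $\Gr_x$ be the ind-scheme of $\cH$-bundles trivialized off $x$. We use the following results.

\begin{thm}\label{T:He}\leavevmode
\begin{enumerate}
\item \cite{He2} The stack $\fB$ is connected. Every morphism from a noetherian scheme to $\fB$ lifts to $\Gr_x$ \'etale locally.
\item \cite[Theorem 3]{He2} Let $P_0\subset\Pic(\fB)$ be generated by the line bundles attached to characters of the fibres $\cH_y$ at the stacky points $y$. Then $\Pic(\fB)/P_0\simeq\bZ$.
\item \cite{PR} The reduced ind-scheme of $\Gr_x$ is a directed union of Schubert varieties containing the base point. They are normal, projective and rational.
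\end{enumerate}
\end{thm}

In particular $\fX$ is a dense open substack of the smooth stack $\fB$.

\subsection{Divisors}

\begin{lemma}\label{L:div}
Every prime divisor $D\subset\fB$ meets the image of every complete curve in $J$.
\end{lemma}
\begin{proof}
The map $J\to\fB$ is induced from an additive family of $(\Res_{E/C}\Gm)^r$-bundles. So the elements of $P_0$ pull back to $\Pic^0(J)$, and $\Pic(\fB)\to\operatorname{NS}(J)$ factors through $\bZ$. Its image contains an ample class: pull back a very ample divisor of $M$ to $\fX$, take its closure in $\fB$, and recall that $J\to M$ is finite. Hence a line bundle outside $P_0$ has non-zero degree on every curve in $J$.

It remains to see that $\cO(D)\notin P_0$. If $x$ is not a stacky point, the elements of $P_0$ are trivial on $\Gr_x$. By Theorem~\ref{T:He}(3), a section of such a bundle vanishes at all points of $\Gr_x$ or at none. Since $\Gr_x\to\fB$ is surjective, the section cannot define $D$.
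\end{proof}

\begin{cor}\label{C:div}\leavevmode
\begin{enumerate}
\item If $U\subset M$ is big, then $\chi^{-1}(U)$ is big in $\fB$.
\item A non-constant morphism from $M$ to a projective variety contracts no curve.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The preimage of $U$ in $J$ is big, so it contains a complete curve. Hence every prime divisor of $\fB$ meets $\chi^{-1}(U)$.

(2) Suppose that a curve is contracted to a point $z$. Choose a hypersurface section of the image that avoids $z$, and pull it back to $\fX$. Its closure in $\fB$ is a non-empty divisor that misses the image of a curve in $J$, a contradiction.
\end{proof}

\subsection{Finite torsors}

\begin{prop}\label{P:sc}
Let $K$ be a finite constant group, $\mu_p$ or $\alpha_p$. Then every $K$-torsor on a big open subset $U\subset M$ is trivial.
\end{prop}
\begin{proof}
On a regular scheme, $K$-torsors extend uniquely from big open subsets. This is Zariski--Nagata purity for constant $K$; see \cite{CS} for the other two groups.

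It follows that $K$-torsors on a normal projective rational variety $V$ are trivial. Indeed, a birational map $\bP^a\dashrightarrow V$ is defined on a big open subset. The pullback of the torsor extends to $\bP^a$, where it is trivial. So the torsor has a rational section on $V$, which is regular by normality.

By Corollary~\ref{C:div}(1), the pullback of our torsor to $\chi^{-1}(U)$ extends to a torsor $\fB'\to\fB$. It suffices to trivialize $\fB'$, since a section over $\chi^{-1}(U)$ descends to $U$ by $\chi_*\cO=\cO$. By Theorem~\ref{T:He} and the previous paragraph, $\fB'$ is trivial on a smooth atlas that lifts to $\Gr_x$. If $K$ is infinitesimal, sections over reduced schemes are unique. So they descend and we are done.

Let $K$ be constant, and fix a point of $\fB'$ over the trivial bundle. For a finite set $I\subset C(k)$ containing $x$, the product $\Gr_I=\prod_{y\in I}\Gr_y$ classifies bundles trivialized off $I$. The torsor $\fB'$ has a unique section $\sigma_I$ over $\Gr_I$ through the chosen point, and these sections are compatible as $I$ grows. An element $g\in\cH(C\setminus I)$ acts on $\Gr_I$ over $\fB$, so $g^*\sigma_I=\sigma_I\,c(g)$ for some $c(g)\in K$. This defines an antihomomorphism
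\[ c:\cH(k(C))\to K. \]

The generic fibre of $\cH$ is quasi-split, because $k(C)$ is a $C_1$-field. It is also simply connected, so $\cH(k(C))$ is generated by root subgroups. By Tits' simplicity theorem \cite{Ti}, every proper normal subgroup of this infinite group lies in the finite centre. Hence $c$ is trivial. Any isomorphism between the bundles of two $k$-points of $\Gr_x$ is given by an element of $\cH(C\setminus x)$. So the section defined by $\sigma_{\{x\}}$ on the atlas descends to $\fB$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:refl}}\label{S:refl}
We recall the definitions of \cite[\S2.1]{Ra}. A \emph{reflection} of $A$ is a non-trivial automorphism $s$ of the variety $A$ that fixes a hypersurface pointwise. If $s_0$ is its linear part, its \emph{root curve} is $E_s=(1-s_0)A$, and $s(x)=s_0x+t_s$ with $t_s\in E_s$. A finite group generated by reflections is \emph{irreducible} if one orbit of root curves generates $A$. Let $A^+$ be the quotient of the product of the distinct root curves by the reduced identity component of the kernel of the sum map. The group is \emph{crystallographic} if its extension by $\ker(A^+\to A)$, acting on $A^+$, is generated by reflections as a group scheme.

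\emph{Reflections.} The fixed locus of an element of $W$ is empty or a translate of a subgroup scheme, so it is equidimensional. Remove from $A$ the fixed loci of the non-trivial elements that are not reflections. Remove also the pairwise intersections of the distinct irreducible hypersurfaces fixed by reflections. What remains is a big $W$-stable open subset $A^\circ$, with big image $U\subset M$.

Let $W_0\subset W$ be the normal subgroup generated by the reflections. It contains the stabilizer of every point of $A^\circ$. So $A^\circ/W_0\to U$ is a connected $W/W_0$-torsor, and Proposition~\ref{P:sc} gives $W=W_0$. Moreover $W\ne1$, because $A$ has non-trivial \'etale covers.

\emph{Irreducibility.} Let $A_1\ne0$ be the abelian subvariety generated by one orbit of root curves. The morphism $M\to(A/A_1)/W$ contracts curves. It is constant by Corollary~\ref{C:div}(2), so $A_1=A$.

\emph{The crystallographic condition.} The map $A^+\to A$ is now an isogeny. Let $K$ be its kernel. Each $E_s$ embeds in $A^+$, where it equals $(1-s_0)A^+$ and satisfies $E_s\cap K=0$. Hence $(1-s_0)K=0$. The formula $s^+(x)=s_0x+t_s$ thus lifts $s$ to a reflection of $A^+$ that commutes with $K$. The group generated by the $s^+$ is an extension of $W$ by a subgroup $K_0\subset K(k)$. It is enough to prove that $K_0=K$ as group schemes.

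Suppose not. Then $K/K_0$ has a simple quotient $K'$, which is constant, $\mu_p$ or $\alpha_p$. Let $A'\to A$ be the corresponding quotient of $A^+$. It is a $K'$-torsor, and $W$ acts on $A'$ commuting with $K'$. We claim that $A'/W\to M$ is a $K'$-torsor over $U$.

Let $a\in A^\circ$. \'Etale locally at the image of $a$ we may replace $W$ by the stabilizer $W_a$, and we may assume $W_a\ne1$. The non-trivial elements of $W_a$ are reflections in one hypersurface. Since $W_a$ is finite, they have the same root curve $E_s$. So $W_a$ acts trivially on $A/E_s$ and on $A'/E_s$. We have $A'=A\times_{A/E_s}(A'/E_s)$, and flat base change gives
\[ A'/W_a=(A/W_a)\times_{A/E_s}(A'/E_s). \]
This is a $K'$-torsor over $A/W_a$, which proves the claim.

By Proposition~\ref{P:sc} the torsor is trivial. This is impossible, because $A'/W$ is integral and $K'\ne1$.\qed

\begin{proof}[Proof of Corollary~\ref{C:wps}]
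Write $\cG=\prod_i\Res_{X_i/X}\cG_i$, where the $X_i\to X$ are connected finite \'etale covers and the $\cG_i$ have almost simple geometric fibres. Each $X_i$ is a tame orbicurve of genus one, and $\Bun_\cG^\sst(X)=\prod_i\Bun_{\cG_i}^\sst(X_i)$. So we may assume that the fibres of $\cG$ are almost simple. If $r=0$, then $M$ is a point.

The main theorem of \cite{Ra} states that the quotient of an abelian variety by an irreducible crystallographic reflection group is a weighted projective space, with five exceptions. All five are quaternionic reflection groups in positive characteristic. Our group is real or complex, because up to isogeny its linear part is a subgroup of $\GL_r(\fo)$ acting on $\hE^r$. So for $r\ge1$ the result follows from Theorems~\ref{T:main} and~\ref{T:refl}.
\end{proof}

\appendix
\section{}

We give three examples over $k$.

\emph{Wild quotients.} Let $\Gamma$ act faithfully on $E$, and suppose that some $\gamma\in\Gamma$ of order $p=\operatorname{char}k$ has a fixed point. Put $X=[E/\Gamma]$, $X'=[E/\langle\gamma\rangle]$ and $\cG=\Res_{X'/X}\Gm$. The moduli space of $\cG$-bundles is $\Pic(X')$. It has dimension zero, because $\gamma$ acts non-trivially on $\hE$. It contains $\Hom(\langle\gamma\rangle,\Gm)=\mu_p$, so it is not reduced. Hence it is not a quotient of an abelian variety.

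\emph{A determinant of degree two.} Let $\operatorname{char}k\ne2$ and let $\pi:E\to X$ be an \'etale double cover of elliptic curves, with norm $N$. Put
\[ \cG=(\Res_{E/X}\GL_2\times\Gm)/\Res_{E/X}\Gm, \]
where the torus is embedded by $z\mapsto(z,Nz^{-1})$. Consider the component given by rank two bundles of degree one on $E$ and line bundles of degree zero on $X$. Here $r=1$ and $\cL=\cG$. The space $A$ is the quotient of $\Pic^1(E)\times\Pic^0(X)$ by $\Pic^0(E)$, acting through $(2,-N)$. The map $(u,v)\mapsto u+\pi^*v$ identifies it with $\Pic^1(E)$. The determinant $(u,v)\mapsto Nu+2v$ becomes the norm map, which has degree two.

\emph{Type $E_8$.} Let $G$ be of type $E_8$, and let $m\in\{2,3,4,6\}$ be invertible in $k$. Let $w\in W_G$ be an element whose eigenvalues are all primitive $m$-th roots of unity, and let $n\in N_G(T)$ be a lift. Since $1-w$ is surjective on $T$, every element of the centralizer $C(w)$ has a lift commuting with $n$. In particular the square of a lift of $-1$ lies in $T^{W_G}=1$. So $n$ has order $m$ when $m$ is even. For $m=3$, replace $n$ by a suitable power when $\operatorname{char}k\ne2$, namely the square of a lift of $-w^{-1}$; in any characteristic, $n^3$ lies in the $3$-group $T^w$ and is fixed by $-1\in C(w)$, so $n^3=1$.

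Let $\Gamma=\bZ/m$ act on $E$ fixing the origin and on $G$ through $n$, and let $\cG$ be the resulting group on $X=[E/\Gamma]$. The torus $T$ descends to a $\Phi$-torus, whose rank is the largest possible. On the component of the trivial bundle, $\cL$ is this torus and $W=C(w)$. These centralizers were determined by Springer \cite{Sp}.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$m$ & stacky points of $X$ & $\dim M$ & $W$\\
\hline\hline
$2$ & $(2,2,2,2)$ & $8$ & $W(E_8)$\\
$3$ & $(3,3,3)$ & $4$ & $G_{32}$\\
$4$ & $(2,4,4)$ & $4$ & $G_{31}$\\
$6$ & $(2,3,6)$ & $4$ & $G_{32}$\\
\hline
\end{tabular}
\end{center}

\end{document}
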